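# Where First-Order and Monadic Second-Order Logic Coincide on Arbitrary Classes of Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract**

We determine, with no closure assumption, the classes of finite graphs on which every formula of monadic second-order logic (MSO) is equivalent to a formula of first-order logic (FO). They are the classes of bounded shrub-depth. Formulas may have free set variables, and without them the statement is false. The same classes are those on which least fixed-point logic collapses to FO. Thus McColm's conjecture, which fails in general, holds for graphs once set parameters are admitted. For guarded second-order logic on arbitrary classes of finite relational structures, the dividing line is bounded tree depth. We also show that no finite list of inexpressible properties can yield the characterization. Our proof uses Håstad's lower bound to turn a collapse into definable orders of tower length, and it extracts from these orders a definable game tree that FO cannot evaluate.

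*Keywords:* first-order logic, monadic second-order logic, fixed-point logic, shrub-depth, tree depth, McColm's conjecture

## 1 Introduction

Elberfeld, Grohe, and Tantau [8] asked on which classes of structures FO and MSO are equally expressive. For graph classes closed under subgraphs, they showed that the answer is bounded tree depth. For classes closed under induced subgraphs, the answer is bounded shrub-depth, a dense analogue of tree depth. Gajarský and Hliněný [10] proved sufficiency, and Mählmann [16] proved necessity.

Both necessity proofs use the closure condition to pass from a complicated graph to a simple pattern inside it. In an arbitrary class the rest of the graph cannot be discarded, and it may help a first-order formula a great deal. For example, FO can express connectivity on the subsets of a path if every subset is the neighborhood of some further vertex.

We answer the question for all classes of graphs. Say that a logic *collapses on* a class $\mathcal C$ if each of its formulas is equivalent on $\mathcal C$ to an FO-formula, under all assignments to the free element and set variables. Equivalently, the two logics define the same properties of arbitrarily colored members of $\mathcal C$. Our theorem also covers least fixed-point logic (LFP) and its monadic fragment (MLFP).

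**Theorem 1.** *For every class $\mathcal C$ of finite graphs, the following are equivalent:*

1. *$\mathcal C$ has bounded shrub-depth.*
2. MSO *collapses on $\mathcal C$.*
3. LFP *collapses on $\mathcal C$.*
4. MLFP *collapses on $\mathcal C$.*
5. *Every positive first-order induction with set parameters closes after a bounded number of stages on $\mathcal C$.*

The new part is that a collapse forces bounded shrub-depth. Free set variables are needed for this. The once-subdivided complete graphs have, for each $j$, boundedly many orbits of $j$-tuples, all first-order definable. A diagonal argument in the style of Dawar and Hella [4] therefore gives an infinite subclass on which every MSO-formula without free set variables is first-order. This subclass has unbounded shrub-depth.

McColm [19] conjectured that LFP can collapse on a class only if all inductions are bounded on it. Gurevich, Immerman, and Shelah [12] refuted this for formulas with free element variables. The implication from (3) to (5) shows that no counterexample on graphs survives the addition of colors.

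In guarded second-order logic (GSO), second-order variables range over sets of elements and over subsets of the relations of the structure. Here we can allow any arity.

**Theorem 2.** GSO *collapses on a class of finite relational structures if, and only if, their Gaifman graphs have bounded tree depth.*

A separation is usually proved by exhibiting a property, such as connectivity, that FO cannot express. No finite collection of properties can prove Theorem 1.

**Theorem 3.** *Fix a vocabulary of graphs with at least five vertex colors. For every finite set $\Gamma$ of* MSO*-formulas, there is a class of unbounded shrub-depth on which every formula in $\Gamma$ is equivalent to an* FO*-formula.*

We therefore apply the assumed collapse repeatedly, to formulas produced by the collapse itself. Let $s$ be roughly the length of the longest order definable in a graph $G$ by formulas of a certain fixed size. The proof has three steps.

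1. By Håstad's theorem, FO can define parity along an order only if it can define an exponentially longer order. So we obtain orders whose length is a tower over $s$ of any prescribed height.
2. Every large vertex set can be split into many independent pieces, at a cost that is a tower over $s$ of *fixed* height. A long order leaves little symmetry, so many pieces are large and can be split again. This gives a deep and very wide tree of pieces.
3. A single MLFP-formula recovers a deep subtree and evaluates a game on it. Because the tree is so wide, FO cannot do the same.

**Related Work.** The closest result is Mählmann's [16]. It needs no free variables but assumes closure under induced subgraphs, so neither theorem contains the other. Bhaskar and Kruckman [2] prove McColm's conjecture under model-theoretic tameness assumptions, which we do not make.

Our second step uses a quantitative form of *flip-flatness* at infinite radius [5, 6]. The method of growing disjoint balls with the help of sample vertices comes from Dreier, Mählmann, Siebertz, and Toruńczyk [5]. What we add is an elementary bound that is uniform in the radius. We also borrow the ordering of types from Abiteboul and Vianu [1], the splitting and sampling of stable set systems from Malliaris and Shelah [18], the use of near-twins to undo flips from [16], the alternation argument of Chandra and Harel [3], and the coding of numbers by shallow trees from Frick and Grohe [9].

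**Organization of This Paper.** Section 2 collects definitions and known facts. The first step is carried out in Section 3, the second in Sections 4 and 5, and the third in Section 6. Section 7 proves the three theorems.

## 2 Review of Logics, Flips, and Shrub-Depth

Graphs are finite, nonempty, and simple. They may carry vertex colors from a fixed finite vocabulary. We regard adjacency as a function $E(u,v)\in\{0,1\}$. We write $u\equiv_B v$ if $u$ and $v$ have the same neighbors in $B$.

Free variables that are not displayed are called *parameters*. Element parameters can be replaced by singleton sets. MLFP extends FO by least fixed points of unary relations, with parameters allowed. It is contained in both MSO and LFP, and it expresses reachability in definable directed graphs.

Put $\operatorname{tow}_0(x)=x$ and $\operatorname{tow}_{r+1}(x)=2^{\operatorname{tow}_r(x)}$. We call a function *elementary* if, for some fixed $r$, it is bounded by $\operatorname{tow}_r$ of the sum of its arguments.

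A *$k$-flip* of $G$ is given by a labeling $\lambda\colon V(G)\to[k]$ and a symmetric function $F\colon[k]^2\to\{0,1\}$. It is the graph in which distinct vertices $u,v$ are adjacent exactly if $E(u,v)\ne F(\lambda u,\lambda v)$.

Let $\mathcal D^k_0$ consist of the one-vertex graphs, and let $\mathcal D^k_{d+1}$ consist of the $k$-flips of disjoint unions of members of $\mathcal D^k_d$. A class has *bounded shrub-depth* if its underlying uncolored graphs lie in some $\mathcal D^k_d$. This is equivalent to the original definition [6, 11]. Bounded tree depth implies bounded shrub-depth, while arbitrarily large induced paths or half-graphs exclude it [11]. Tree depth is bounded exactly if the length of paths is bounded; see [8].

**Fact 4** ([10]; for colored graphs, [21, Theorem 6.1]). MSO *collapses on every class of bounded shrub-depth.*

**Fact 5** ([20]; see also [16]). *If $\mathcal C$ has unbounded shrub-depth, then a single* FO*-formula with set parameters defines arbitrarily long paths on subsets of graphs from $\mathcal C$.*

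**Fact 6** ([13]). *For every depth there is an $\varepsilon>0$ such that, for large $m$, circuits of that depth with unbounded fan-in AND and OR gates need size $2^{m^\varepsilon}$ to compute the parity of $m$ bits.*

## 3 A Collapse Produces Long Definable Orders

Let $o_p(G)$ be the largest size of a set on which some FO-formula $\varphi(x,y)$, of quantifier rank at most $p$ and with at most $p$ set parameters, defines a strict linear order in $G$.

**Lemma 7.** *Suppose* MLFP *collapses on $\mathcal C$. For all $p,r$ there is a $p'$ such that $o_{p'}(G)\ge\operatorname{tow}_r(o_p(G))$ for all $G\in\mathcal C$ for which $o_p(G)$ is sufficiently large.*

*Proof.* It suffices to obtain $o_{p'}(G)\ge 2^{o_p(G)^\varepsilon}$ for some $p'$ and $\varepsilon>0$, since two such steps gain a full exponential. Up to equivalence there are finitely many formulas $\varphi$ to consider, so fix one.

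There is an MLFP-formula which, whenever $\varphi$ orders a set $Z$, says that $|Z|$ is even. On $\mathcal C$ it is equivalent to some formula $Q_1y_1\cdots Q_ny_n\,\chi$ with $\chi$ quantifier-free. Fix $G\in\mathcal C$ and parameters for which $\varphi$ orders a set $X$ of size $m$. From now on only $Z\subseteq X$ varies.

We define linear preorders $\le_j$ on $V(G)^j$, for $j=n,\dots,0$. Two $n$-tuples are compared first by their atomic types, in a fixed enumeration. These types refer to $G$, the parameters, and $X$, but not to $Z$. Ties are broken lexicographically by the entries that lie in $X$.

For $j<n$ and $\bar y\in V(G)^j$, let $\operatorname{Ext}(\bar y)$ be the set of $\le_{j+1}$-classes of the tuples $\bar yy$. Put $\bar y\le_j\bar y'$ if $\operatorname{Ext}(\bar y)=\operatorname{Ext}(\bar y')$, or if the least class in the symmetric difference belongs to $\operatorname{Ext}(\bar y')$. All these preorders have FO-definitions that do not depend on $G$.

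By downward induction, equivalent $j$-tuples give $Q_{j+1}y_{j+1}\cdots Q_ny_n\,\chi$ the same truth value for every $Z\subseteq X$. So, when we expand the quantifiers into gates, the gate for $\bar y$ needs only one input for each class in $\operatorname{Ext}(\bar y)$. Let $M$ be the largest size of any $\operatorname{Ext}(\bar y)$. We obtain a parity circuit of constant depth and size $O(M^n)$. By Fact 6, $M\ge2^{m^\varepsilon}$ for some fixed $\varepsilon>0$ and all large $m$.

Take $\bar y$ attaining $M$, and choose one vertex $y$ for each class in $\operatorname{Ext}(\bar y)$. With $\bar y$ as parameters, the formula $\bar yy<_{j+1}\bar yy'$ orders these $M$ vertices. □

## 4 A Separation Theorem with Elementary Bounds

### 4.1 Thin Formulas

Throughout, $s\ge5$.

**Definition 8.** Let $\eta$ be a binary relation on the vertices of a graph.

- A *ladder* of length $s$ consists of vertices $a_1,\dots,a_s$ and $b_1,\dots,b_s$ such that $\eta(a_i,b_j)$ holds exactly if $i\le j$.
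- A *zigzag* of length $s$ consists of distinct vertices $a_1,\dots,a_s$ and vertices $b_1,\dots,b_{s-1}$ such that each set $\{i\mid\eta(a_i,b_j)\}$ is $\{j,j+1\}$ or its complement.

A formula $\eta(x,y)$ is *$s$-thin* in $G$ if it has no ladder and no zigzag of length $s$, whatever the values of its parameters.

**Lemma 9.** *Suppose* MLFP *collapses on $\mathcal C$. For every* MLFP*-formula $\eta(x,y)$ there is a $p$ such that $\eta$ is $s$-thin in $G\in\mathcal C$ whenever $s>o_p(G)$.*

*Proof.* Take $a_1$, the set of all $a_i$, and the set of all $b_j$ as further parameters. In a ladder, inclusion of $\eta$-neighborhoods orders the $a_i$. In a zigzag, the pairs $\{a_j,a_{j+1}\}$ are definable, and reachability along the resulting path orders the $a_i$. By the collapse, both orders have fixed FO-definitions. □

**Fact 10** ([14, Lemma 6.7.9]). *Suppose $\eta$ has no ladder of length $s$. Then there is no complete binary tree of nonempty sets of height $2^{s+3}$ in which the children of each inner node $A$ are $\{a\in A\mid\eta(a,v)\}$ and $\{a\in A\mid\neg\eta(a,v)\}$ for some $v$.*

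**Lemma 11.** *There is an elementary $K=K(s)$ with the following property. Let $\eta$ be $s$-thin, with fixed parameters, and let $m\ge2$. Every set $A$ of size at least $m^K$ has an $m$-element subset $J$ such that, for each vertex $v$, the value of $\eta(a,v)$ is the same for all but at most one $a\in J$.*

*Proof.* Put $e=2^{s+3}$, $L=4s^3+2$, $M=m^L$, and $K=4L\cdot2^e$. Each vertex $v$ divides any set into two sides according to $\eta(\cdot,v)$.

There is a set $A'\subseteq A$ of size $n\ge M^4$ in which every $v$ has a side of size less than $\sqrt n$. Otherwise we could split $A$ recursively for $e$ rounds, keeping at least the square root of the size on both sides. This would contradict Fact 10.

Shattering $s$ elements would give a ladder. So the Sauer–Shelah lemma bounds the number of these small sides by $n^s$. A random $M$-element subset of $A'$ meets a given small side in more than $4s$ elements with probability at most
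$$(M/\sqrt n)^{4s+1}\le n^{-s-1/4}.$$
Hence some $M$-element set $A''$ meets the small side of each $v$ in a set $D_v$ of size at most $4s$.

Join two elements of $A''$ if they lie in a common $D_v$, and fix such a $v$ for each joined pair. Suppose there is a clique of size $L$. Choose distinct $a_1,\dots,a_s$ from it at random. The set $D_v$ fixed for $\{a_j,a_{j+1}\}$ contains a given other $a_i$ with probability at most $4s/(L-2)=s^{-2}$. There are fewer than $s^2$ such events, so some choice is a zigzag, a contradiction.

By the Erdős–Szekeres bound, a graph on $m^L$ vertices without an $L$-clique has an independent set of size $m$. This is the required $J$. □

### 4.2 Formulation and Proof of the Separation Theorem

**Theorem 12** (Separation Theorem). *There are a finite set $\Theta$ of* MLFP*-formulas and elementary functions $k(s)$ and $f(s,m)$ with the following property. Suppose all formulas in $\Theta$ are $s$-thin in $G$. If $A\subseteq P\subseteq V(G)$ and $|A|\ge f(s,m)$, then some $k(s)$-flip of $G[P]$ has $m$ components that meet $A$ and have diameter less than $k(s)$.*

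We first describe $\Theta$. Given set parameters $U,S,R_1,R_2,R_3$, draw an *arc* from $u$ to $v$ if $u\in U$ and some $z\in S$ satisfies
$$E(u,v)\ne E(u,z)\quad\text{and}\quad z\equiv_{R_i}v\ \text{ for at least two }i.$$
Let $B_a$ be the set of vertices reachable from $a$ along arcs, including $a$. With further parameters $z,Y,S'$, consider:

- $\theta_1(a,v)$: we have $v\notin B_a$ and $v\equiv_{B_a}z$.
- $\theta_2(x,a)$: some $u\in B_a\cap Y$ satisfies $u\equiv_{S'}x$.
- $\theta_3(x,y)$: every directed path from $z$ to $y$ inside $Y$ contains $x$.

Let $\Theta$ consist of these formulas, relativized to a parameter $P$. Because of the relativization, we may assume $P=V(G)$ in the rest of this section. We also assume that the three formulas are $s$-thin.

**Lemma 13.** *There is an elementary $K'=K'(s)$ with the following property. Fix the parameters defining the arcs. Suppose the sets $B_a$, for $a\in I$, are pairwise disjoint, where $|I|\ge m^{K'}$ and $m\ge2$. Then there are $J\subseteq I$ with $|J|\ge m$, a set $S'$ of fewer than $2^s$ vertices, and a map $\sigma\colon V(G)\to S'$ such that:*

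*(i) For every $a\in J$, the set $S'$ avoids $B_a$, and its members are pairwise inequivalent under $\equiv_{B_a}$.*

*(ii) For every vertex $v$, at most one $a\in J$ is* exceptional*, meaning that $v\in B_a$ or $v\not\equiv_{B_a}\sigma(v)$.*

*Proof.* Start with $J=I$ and $S'=\emptyset$. We maintain (i) and the following invariant: for all $z\in S'$ and all $v$, the formula $\theta_1(a,v)$ with parameter $z$ either holds for at most one $a\in J$ or fails for at most one $a\in J$.

If every $v$ has a $z\in S'$ of the second kind, call it $\sigma(v)$ and stop. Otherwise take a vertex $v$ that has none. Remove from $J$ the at most $|S'|+1$ indices $a$ for which $v\in B_a$, or $v\equiv_{B_a}z$ for some $z\in S'$. Add $v$ to $S'$, and restore the invariant by applying Lemma 11 to $\theta_1$ with parameter $v$.

Put $m'=m+s\operatorname{tow}_3(s)$. For $n\ge m'$, a round that starts with $n^{2K}$ indices can end with $n$. A suitable elementary $K'$ therefore lets us keep $|J|\ge m'$ for $2^s$ rounds. It remains to show that $|S'|$ cannot reach $2^s$.

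Suppose it does. By (i), the vertices of each $B_a$ have at least $s$ different neighborhoods in $S'$. There are at most $\operatorname{tow}_3(s)$ sets of neighborhoods, so $s$ distinct indices $a_1,\dots,a_s\in J$ realize the same set. Choose $x_1,\dots,x_s\in B_{a_s}$ with different neighborhoods in $S'$. For each $j<s$, put into $Y$ two vertices of $B_{a_j}$ that have the neighborhoods of $x_j$ and $x_{j+1}$. This gives a zigzag for $\theta_2$, a contradiction. □

*Proof of Theorem 12.* Put $k=2^{s+1+2^s}$ and $f(s,m)=(m+k+3)^{(K')^{s+1}}$. Let $I_0=A$ and $B^0_a=\{a\}$. These are the sets $B_a$ for $U=\emptyset$.

For $t=0,\dots,s$, apply Lemma 13 to the sets $B^t_a$ with $a\in I_t$, obtaining $I_{t+1}$, $S_t$, and $\sigma_t$. For $a\in I_{t+1}$, let $B^{t+1}_a$ be the set of vertices for which $a$ is exceptional. These sets are disjoint, and $B^t_a\subseteq B^{t+1}_a$. The choice of $f$ lets us end with $|I_{s+1}|\ge m+k+3$. To justify the recursion, we must show that the new sets again have the form $B_a$.

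*Definability of the new sets.* Let $U$ be the union of the $B^t_a$ with $a\in I_{t+1}$, let $R_1,R_2,R_3$ be three of them, and let $S=S_t$. By (i) and (ii), $\sigma_t(v)$ is the only member of $S$ that agrees with $v$ on two of the $R_i$. So the resulting directed graph $D_t$ has an arc from $u\in U$ to $v$ exactly if $E(u,v)\ne E(u,\sigma_t(v))$. Thus $B^{t+1}_a$ consists of $B^t_a$ and its out-neighbors in $D_t$.

We claim that, for $t\ge1$ and $a\in I_{t+1}$, the graphs $D_t$ and $D_{t-1}$ have the same arcs with tail in $B^{t-1}_a$. Fix $v$ and put $w=\sigma_t(v)$. By (i), $w$ lies in no $B^t_a$ with $a\in I_{t+1}$. So $w$ agrees with $\sigma_{t-1}(w)$ on each of the corresponding sets $B^{t-1}_a$.

Choose $a'\in I_{t+1}$ that is exceptional for $v$ in neither of the rounds $t-1$ and $t$. On $B^{t-1}_{a'}$ we have
$$\sigma_{t-1}(v)\equiv v\equiv w\equiv\sigma_{t-1}(w).$$
By (i), $\sigma_{t-1}(v)=\sigma_{t-1}(w)$. Hence $\sigma_t(v)$ and $\sigma_{t-1}(v)$ agree on $B^{t-1}_a$, which proves the claim.

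It follows that, for $r\le t+1$, the set $B^r_a$ is the ball of radius $r$ around $a$ in $D_t$. The vertices of $B^{t+1}_a\setminus B^t_a$ lie outside $U$ and have no outgoing arcs. So $B^{t+1}_a$ is exactly the set reachable from $a$, as required.

*The flip.* A vertex of $B^{s+1}_a\setminus B^s_a$ would give a shortest directed path of length $s+1$. On this path, $\theta_3$ has a ladder. Thus $B^{s+1}_a=B^s_a$ for all $a\in I_{s+1}$, which means that
$$E(u,v)=E(u,\sigma_s(v))\qquad\text{for }u\in B^s_a,\ v\notin B^s_a.$$

Partition the vertices into these sets $B^s_a$ and the remainder. Label each vertex $v$ by $\sigma_s(v)$, its neighborhood in $S_s$, and whether it lies in the remainder. This labeling $\lambda$ uses at most $k$ labels. By the displayed equation, adjacency between different parts is a symmetric function $F$ of the labels. Extend $F$ by zero. The resulting flip has no edges between different parts.

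Discard the at most $k$ indices $a$ for which some label occurs only in $B^s_a$. For a remaining $a$ and distinct $u,v\in B^s_a$, choose $v'\notin B^s_a$ with the label of $v$. Then
$$F(\lambda u,\lambda v)=E(u,v')=E(u,\sigma_s(v)).$$
So an arc of $D_s$ from $u$ to $v$ is an edge of the flip. Hence $B^s_a$ is a component of diameter at most $2s<k$, and it contains $a\in A$. □

## 5 Long Definable Orders Produce Deep Nests

**Definition 14.** A *$(d,N,k)$-nest* in $G$ is a rooted tree with a set $P_t\subseteq V(G)$ at each node $t$, such that:

- All leaves have depth $d$, and every inner node has at least $N$ children.
- The set at the root is $V(G)$.
- Every inner node $t$ carries a $k$-flip $G_t$ of $G[P_t]$, given by $\lambda_t$ and $F_t$. The sets at its children are distinct components of $G_t$ of diameter less than $k$.

If $c$ is a child of $t$, then
$$E(u,v)=F_t(\lambda_tu,\lambda_tv)\qquad\text{for }u\in P_c,\ v\in P_t\setminus P_c.\tag{$*$}$$
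A vertex $v$ lies in at most one set at depth $i$. We write $\lambda_i(v)$ for its label there, and take $\lambda_d$ to be constant.

In the next lemma it is essential that $r'$ does not depend on $p$.

**Lemma 15.** *For all $d,r$ there is an $r'$ with the following property. Suppose all formulas in $\Theta$ are $s$-thin in $G$, and $o_p(G)\ge\operatorname{tow}_{r'}(s)$ for some $p\le s$. Then $G$ has a $(d,\operatorname{tow}_r(k),k)$-nest, where $k=k(s)$.*

*Proof.* Let $\varphi$ and $X$ witness $o_p(G)$. Regard $X$ and the parameters as colors. Choose an inclusion-minimal set $H\supseteq X$ such that $\varphi$, evaluated in $G[H]$, defines the same order on $X$.

We build the nest from the root. Suppose we have reached a node $t$ of depth $j$ and chosen $G_t$. A *piece* is a nonempty intersection of $H$ with a component of $G_t$. We view it as an induced subgraph of $G$, with all colors and the labels $\lambda_0,\dots,\lambda_j$.

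At most $s$ pieces are pairwise isomorphic. Indeed, the labels determine all edges leaving a piece, so exchanging two isomorphic pieces is an automorphism of $G[H]$. It preserves the order on $X$ and hence fixes $X$ pointwise. Thus both pieces avoid $X$. If there were $s+1$ isomorphic pieces, we could delete one without changing $\varphi$ on $X$, because the other $s$ suffice to answer all moves of an $s$-round Ehrenfeucht–Fraïssé game. This contradicts the minimality of $H$.

Put $N=\operatorname{tow}_r(k)$. Let $T(n)$ bound the number of isomorphism types of pieces with fewer than $n$ vertices. For fixed $d$, this bound can be chosen elementary in $s$ and $n$. Define
$$n_d=1,\qquad n_j=f\bigl(s,\;N+s\,T(n_{j+1})\bigr).$$
If $|P_t\cap H|\ge n_j$, apply Theorem 12 to $P_t\cap H\subseteq P_t$. At least $N$ of the resulting components contain $n_{j+1}$ or more vertices of $H$. Take these as the children of $t$.

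For fixed $d$ and $r$, the number $n_0$ is elementary in $s$. Choose $r'$ with $n_0\le\operatorname{tow}_{r'}(s)$. Then $|H|\ge|X|\ge n_0$, and the construction can start at the root. □

## 6 FO and MLFP Differ on Deep Nests

### 6.1 Defining a Tree inside a Nest

A nest is *uniform* if the following hold for any two nodes $t,t'$ of the same depth $j$. First, $F_t=F_{t'}$ if they are inner nodes. Second, every set of at most $k$ vertices of $P_t$ has a *copy* in $P_{t'}$. By this we mean an image under an isomorphism of induced subgraphs that preserves $\lambda_0,\dots,\lambda_j$. Colors are ignored here.

For fixed $d$, any nest can be made uniform at the cost of dividing $N$ by an elementary function of $k$. To see this, assign to each node its function $F_t$ and the set of types of its labeled subgraphs with at most $k$ vertices. Working upwards, keep at each node a largest family of children whose pruned subtrees have the same sequence of these data, depth by depth. The number of such sequences is elementary in $k$.

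In a uniform nest, we write $F_i(u,v)$ for the common function at depth $i$ applied to $\lambda_i(u)$ and $\lambda_i(v)$.

A *skeleton* of height $h$ and branching $n$ is a tree of nest nodes whose *levels* $0,\dots,h$ lie at nest depths $j_0<\dots<j_h$. Level $0$ has one node. Each node $p$ on a level $c<h$ has $n$ *successors* on level $c+1$, and they lie at or below pairwise different children of $p$. The words "child" and "sibling" always refer to the nest.

**Lemma 16.** *There is an* MLFP*-formula $\gamma(y,x)$ such that for every $h\ge2$ there is a $d$ with the following property. For $n\ge2$, every uniform $(d,3n+k+6,k)$-nest has a skeleton of height $h$ and branching $n$, vertices $x_t\in P_t$ for its leaves, and vertices $y_p$ for its nodes on levels $1,\dots,h-1$, all distinct, such that for suitable parameters*
$$\gamma(y_p,x_t)\iff p\text{ is an ancestor of }t.$$

*Proof.* We give one formula for each of two cases. A further parameter selects between them.

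*One flip is definable.* In both cases, we reserve two children of the skeleton root and use nothing below them in the skeleton. Let $R_1,R_2$ be their sets, and let $u,v$ lie in the sets of other children. By uniformity and $(*)$,
$$F_{j_0}(u,v)=1\iff\text{some }u'\in R_1\text{ with }u'\equiv_{R_2}u\text{ is adjacent to }v.$$
Indeed, $R_1$ contains a copy of $u$. Also, $R_2$ contains a copy of $v$, which forces $F_{j_0}(u',v)=F_{j_0}(u,v)$ for every eligible $u'$. So the flip at the skeleton root, which we call $G^*$, is definable on all vertices we use.

*The case distinction.* Fix a branch of the nest, with sets $P_0\supseteq\dots\supseteq P_d$ and flips $G_0,\dots,G_{d-1}$. A *path at depth $j\ge1$* is an induced path of $G_{j-1}[P_j]$ with at most $k$ vertices. It *sees* a depth $i$, where $1\le i<j$, if
$$F_i(a,y)\ne F_{i-1}(a,y)$$
for some vertex $a$ of the path and some *witness* $y\in P_i$. Single vertices count as paths.

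For $j\ge2$, some vertex of $P_j$ sees $j-1$. This follows from $(*)$, since the connected graph $G_{j-2}[P_{j-1}]$ has an edge leaving $P_j$.

Let $R(m)$ be the two-color Ramsey number for triples and homogeneous sets of size $m$. Put $L_1=R(2h)$, $L=R(L_1+2)$, and $d=L^h$.

*Case 1: Some Path Sees at Least $L$ Depths.* If some one-vertex path sees at least $L_1$ depths, let $\pi$ be such a path. Otherwise let $\pi$ be any path that sees at least $L$ depths. Let $j$ be its depth. Choose a witness $w_i$ for each depth $i$ that it sees. For $l\le i$, put
$$\rho_l(w_i)=\bigl(F_l(a,w_i)\bigr)_{a\in\pi}.$$
Color each triple $l<l'<i$ of seen depths according to whether $\rho_l(w_i)=\rho_{l'}(w_i)$.

There are $2h$ seen depths on which equality always holds. If $\pi$ is a single vertex, then $\rho$ has only two values, so inequality cannot be homogeneous on four depths. Otherwise, suppose inequality were homogeneous on $L_1+2$ depths, the largest being $i$. Then $w_i$, as a path at depth $i$, would see a depth in $(l,l']$ for each consecutive pair $l<l'$ of the others. That makes $L_1$ depths, contrary to the choice of $\pi$.

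Take the first, third, and so on of these $2h$ depths as $j_0<\dots<j_{h-1}$, and put $j_h=j$. Consecutive values differ by at least two.

Choose the skeleton from the top down. Consider a node $p$ on level $c$, where $1\le c<h$, and put $w=w_{j_c}$. Since $\rho_{j_c}(w)\ne\rho_{j_c-1}(w)$, at least one of these differs from $\rho_{j_0}(w)$.

- If $\rho_{j_c}(w)$ differs, let $y_p$ be a copy of $w$ in $P_p$. Choose the successors of $p$ below children whose sets avoid $y_p$.
- Otherwise let $y_p$ be a copy of $w$ in the set of a sibling of $p$.

For each leaf $t$, take a *main copy* $\pi_t$ of $\pi$ in $P_t$, and let $x_t$ be one of its vertices.

If $t$ is below $p$, then by $(*)$ the adjacency vector of $y_p$ on $\pi_t$ is the selected vector, which differs from $\rho_{j_0}(w)$. If $t$ is not below $p$, their branches separate on some level $c'<c$. The adjacency vector is then $\rho_{j_{c'}}(w)=\rho_{j_0}(w)$. Hence $y_p$ has a $G^*$-neighbor on $\pi_t$ exactly if $t$ is below $p$.

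It remains to define $\pi_t$ from $x_t$. For each leaf, take *spare copies* of $\pi$ in five of its siblings. Different leaves have different parents in the nest, so all these nodes are distinct. Let $W$ be the union of the main and spare copies. For vertices $z,z'$, let $\Delta(z,z')$ be the set of vertices in $W\setminus\{z,z'\}$ that are adjacent in $G$ to exactly one of them. *Link* a main vertex $z$ to a main vertex $v$ if some spare vertex $z'$ satisfies
$$v\in\Delta(z,z')\quad\text{and}\quad|\Delta(z,z')|\le4.$$

Consecutive vertices of $\pi_t$ are linked. To see this, let $z'$ correspond to $z$ in a spare copy for $t$. By $(*)$, the set $\Delta(z,z')$ consists exactly of the neighbors of $z$ and $z'$ on their two paths.

Conversely, suppose $v\in\pi_t$, $z\notin\pi_t$, and $v\in\Delta(z,z')$. At least four of the five spare siblings of $t$ have sets containing neither $z$ nor $z'$. By $(*)$, their copies of $v$ also belong to $\Delta(z,z')$. So $|\Delta(z,z')|\ge5$.

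Therefore $\pi_t$ is the set reachable from $x_t$ along links. Let $\gamma(y,x)$ say that $y$ has a $G^*$-neighbor reachable from $x$ along links.

*Case 2: Every Path Sees Fewer Than $L$ Depths.* A *state* is a pair $(j,w)$ with $j\ge1$ and $w\in P_j$. For each state with $j\ge2$, fix a shortest path in $G_{j-1}[P_j]$ from $w$ to a vertex that sees $j-1$. It is a path at depth $j$, by the diameter bound. For each depth $i$ that it sees, fix a witness $w'$ and allow a move to $(i,w')$.

Start from any state of depth $d$. At most $L^{h-1}<d$ states can be reached within $h-1$ moves. Choose $b\in\{0,\dots,d-1\}$ such that none of them has depth $b+1$. Now make $h-1$ moves, always going to the least seen depth greater than $b$. This is possible because a path at depth $j>b+1$ fixed above sees $j-1$, and depth $b+1$ is never reached.

We obtain states $(j_h,w_h),\dots,(j_1,w_1)$ with $j_h>\dots>j_1>b+1$. Put $j_0=b$, and let $\pi_c$ be the path fixed for $(j_c,w_c)$. For $c\ge2$, the path $\pi_c$ sees $j_{c-1}$ with witness $w_{c-1}$, and it sees no depth strictly between $b$ and $j_{c-1}$. Consequently,
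$$F_l(a,y)=F_b(a,y)\qquad\text{for }a\in\pi_c,\ b\le l<j_{c-1},\ y\in P_l.\tag{$**$}$$
By uniformity, the same holds for copies on other branches.

Choose the skeleton from the top down. Give each node $t$ on a level $c\ge1$ two spare siblings of its own, which are not skeleton nodes. The *block* of $t$ consists of a main copy of $\pi_c$ in $P_t$ and one copy in each spare sibling. Choose the successors of $t$, and their spare siblings, at or below children of $t$ whose sets avoid this block. There are enough children, because the block meets $P_t$ in at most $k$ vertices. Let $y_t$ be the main copy of $w_c$, and put $x_t=y_t$ for leaves.

The blocks are disjoint and have three properties in $G^*$.

(a) *The main copy lies in one component of its block.* Let $u,v$ be consecutive on $\pi_c$, with copies $u^1,u^2,u^3$ and $v^1,v^2,v^3$, the first being main. For $i\ne i'$,
$$E(u^i,v^i)\ne F_{j_c-1}(u,v)=E(u^i,v^{i'}).$$
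One of these values differs from $F_b(u,v)$. So either $u^1v^1$ is an edge of $G^*$, or $u^1v^2u^3v^1$ is a path in $G^*$.

(b) *If $t$ is a successor of a non-root node $p$, then $y_p$ has a neighbor on the main copy of $t$.* Let $t$ be on level $c$. By the choice of the witness and by $(**)$, some $a\in\pi_c$ satisfies
$$F_{j_{c-1}}(a,w_{c-1})\ne F_{j_{c-1}-1}(a,w_{c-1})=F_b(a,w_{c-1}).$$
By $(*)$, the left side is the adjacency in $G$ between $y_p$ and the main copy of $a$.

(c) *An edge between two blocks joins a node to a successor, or two successors of the same node.* Let $t$ be the node on the larger level $c$. The claim is clear for $c=1$. Otherwise let $t$ be a successor of $p$. By $(*)$ and $(**)$, the block of $t$ has no $G^*$-neighbor outside $P_p$. By construction, the only blocks on levels at most $c$ that meet $P_p$ are those of $p$ and its successors.

Mark the block vertices with their levels modulo $3$. By (c), the marks determine how the level changes along each edge. Let $\gamma(y,x)$ say that there is a $G^*$-walk through block vertices from $y$ to $x$ whose first step increases the level and whose other steps do not decrease it. By (a) and (b), such walks lead from $y_p$ to $x_t$ for every leaf $t$ below $p$. By (c), they reach no other leaf. □

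### 6.2 Evaluating a Game on the Tree

**Lemma 17.** *There is an* MLFP*-formula $\Phi$ such that for every* FO*-formula $\psi$ there are $d,r$ with the following property: $\psi$ is not equivalent to $\Phi$ on any graph that has a $(d,\operatorname{tow}_r(k),k)$-nest, for any $k\ge2$.*

*Proof.* Consider a skeleton as in Lemma 16 and a set $Z$ of vertices. Call a leaf $t$ *won* if $x_t\in Z$. Call an inner node *won* if it has a successor that is not won. The other nodes are *lost*.

Take the set of all $x_t$ and the set of all $y_p$ as parameters. Inclusion between the sets of leaves defined by $\gamma$ recovers the skeleton below its root. The recursion for won nodes becomes positive when it is unfolded twice. So a fixed MLFP-formula $\Phi(Z)$ says that the root is lost.

Given $\psi$, add dummy quantifiers so that it has a strictly alternating prefix $\exists\forall\exists\cdots$ of length $h\ge2$. Let $d$ be given by Lemma 16. Suppose we have a skeleton of height $h$ and branching $n$, where $n$ is specified below. Fix all parameters other than $Z$.

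*A preorder on structures.* Write $(A,\bar x)\preceq_0(B,\bar y)$ if the tuples satisfy the same atomic formulas. Write $(A,\bar x)\preceq_{a+1}(B,\bar y)$ if for each $x\in A$ there is a $y\in B$ with $(B,\bar yy)\preceq_a(A,\bar xx)$.

Induction on $a$ gives the following standard properties. The relation $\preceq_a$ is transitive, and it is implied by equivalence up to quantifier rank $a$. It transfers formulas with prefix $\exists\forall\exists\cdots$ of length $a$ from left to right. It is preserved by quantifier-free definitions and by disjoint unions. For unions, answer in the summand where the move was made, and make a dummy move in each other summand.

*Structures at the nodes.* For a nest node $t$ with parent $t'$, let $A_t(Z)$ be $G_{t'}[P_t]$, expanded by the colors, the parameters, $Z$, and the labels from all proper ancestors of $t$. At the root of the nest, use $G$ with the colors, the parameters, and $Z$.

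Each $A_t(Z)$ at an inner node is obtained by a quantifier-free definition from the disjoint union of the structures at its children and a remainder. So a comparison by $\preceq_a$ between two choices of $Z\subseteq P_t$ passes from $t$ to all its ancestors.

These structures have at most $dk$ label predicates and a fixed number of other predicates. Choose $n$ larger than the number of their rank-$h$ types. For fixed $\psi$, this $n$ is elementary in $k$. So is the branching needed to make the nest uniform and apply Lemma 16. This determines $r$.

**Claim.** *For each skeleton node $p$ on level $h-a$ there are sets $Z^0_p,Z^1_p\subseteq P_p$ such that $p$ is lost under $Z^0_p$, $p$ is won under $Z^1_p$, and $A_p(Z^0_p)\preceq_aA_p(Z^1_p)$.*

For a leaf, take $\emptyset$ and $\{x_p\}$. Now suppose the claim holds, with the value $a$, for the successors $t_1,\dots,t_n$ of $p$. Let $c_i$ be the child of $p$ at or above $t_i$, and put $A_i^e=A_{c_i}(Z^e_{t_i})$. Then $A^0_i\preceq_aA^1_i$. By the choice of $n$, we may assume that $A^1_1$ and $A^1_2$ have the same rank-$h$ type. Put
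$$Z^0_p=\bigcup_iZ^1_{t_i},\qquad Z^1_p=Z^0_{t_1}\cup\bigcup_{i>1}Z^1_{t_i}.$$
These sets give $p$ the required values. By the preservation properties, it suffices to prove
$$A^1_1\sqcup A^1_2\ \preceq_{a+1}\ A^0_1\sqcup A^1_2.$$

Let $x$ be chosen on the left, in $A^1_i$. Since $a<h$, there is a $y$ in the right-hand summand $A^1_2$ such that $(A^1_2,y)$ and $(A^1_i,x)$ have the same rank-$a$ type. The other two summands satisfy $A^0_1\preceq_aA^1_1\preceq_aA^1_{3-i}$. Taking disjoint unions gives the required comparison from right to left. This proves the claim.

Apply the claim at the skeleton root, and pass up to the root of the nest. We obtain sets with $(G,Z^0)\preceq_h(G,Z^1)$, so $\psi(Z^0)$ implies $\psi(Z^1)$. But $\Phi(Z^0)$ holds and $\Phi(Z^1)$ fails. □

## 7 Characterizing Where the Logics Coincide

### 7.1 The Characterizations

*Proof of Theorem 1.* Fact 4 gives (1) ⇒ (2). The implications (2) ⇒ (4) and (5) ⇒ (3) ⇒ (4) are immediate.

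For (1) ⇒ (5), fix a number $v$ of variables and a number of colors. The $v$-tuples in colored graphs from $\mathcal D^k_d$ fall into finitely many classes under the $v$-pebble game. This follows by induction on $d$. The labels of a flip are treated as further colors. In a disjoint union, the class of a tuple is determined by its distribution over the summands, the classes of its parts, and the number of other summands of each class, counted up to $v$. Every stage of an induction with $v$ variables is a union of such classes. So the number of stages is bounded.

For (4) ⇒ (1), suppose that MLFP collapses on a class $\mathcal C$ of unbounded shrub-depth. We make the following choices, in this order.

First, MLFP orders the paths given by Fact 5. So $o_{p_0}$ is unbounded on $\mathcal C$ for some $p_0$. By Lemma 9, we may enlarge $p_0$ so that all formulas in $\Theta$ are $s(G)$-thin in each $G\in\mathcal C$, where $s(G)=o_{p_0}(G)+5$.

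Second, let $\psi$ be an FO-formula equivalent on $\mathcal C$ to the formula $\Phi$ of Lemma 17. That lemma gives $d$ and $r$, and Lemma 15 then gives $r'$.

Third, Lemma 7 gives a $p$ such that
$$o_p(G)\ge\operatorname{tow}_{r'+1}(o_{p_0}(G))\ge\operatorname{tow}_{r'}(s(G))$$
whenever $s(G)$ is large enough.

Finally, choose such a graph $G\in\mathcal C$ with $s(G)\ge p$. By Lemma 15, it has a $(d,\operatorname{tow}_r(k),k)$-nest. By Lemma 17, $\psi$ and $\Phi$ differ on $G$, a contradiction. □

*Proof of Theorem 2.* Encode a structure by a colored graph. Take a vertex for each element and for each tuple of each relation. For every position of a tuple, add a vertex joining the tuple to the element in that position. Colors record the kinds of vertices, the relation names, and the positions.

A vertex set of this graph corresponds to a set of elements together with a fixed number of subsets of the relations. Under this correspondence, MSO and GSO translate into each other, and both translations preserve first-order formulas. So GSO collapses on the structures exactly if MSO collapses on their encodings. By Theorem 1, this holds exactly if the encodings have bounded shrub-depth.

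The entries of a tuple form a clique in the Gaifman graph. Hence the encoding has tree depth at most two more than the Gaifman graph. Bounded tree depth thus gives bounded shrub-depth.

Conversely, take a long path in a Gaifman graph. For each of its edges, choose a tuple and two positions that witness the edge. The chosen vertices, together with the elements of the path, induce a large connected subgraph of bounded degree in the encoding. This subgraph contains a long induced path. So unbounded tree depth gives unbounded shrub-depth. □

### 7.2 No Finite Set of Formulas Suffices

*Proof of Theorem 3.* Treat free element variables as singleton sets, and let $q$ bound the quantifier ranks in $\Gamma$. We construct graphs $G_n$ depending on a constant $r$, which we choose below. Put $n_i=\operatorname{tow}_i(n)$.

The *core* has vertices $a_i,b_i,c_i$ for $0\le i<n$, distinguished by three colors. Join $b_j$ to $a_i$ when $i\le j$. Join $c_j$ to $b_j$, and to each $a_i$ for which bit $i$ of $j$ is $1$. FO then defines order and the bit predicate on the $a_i$. The core contains a half-graph of order $n$, so the class will have unbounded shrub-depth.

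The *code of level $0$* for $x<n$ is $a_x$. A *code of level $i+1$* for $x<n_{i+1}$ is a new vertex, joined to a level-$i$ code for each position of a $1$-bit of $x$. Codes of positive level are created afresh for each use. The graph $G_n$ consists of the core and one level-$r$ code for each $x<n_r$. These codes are the *roots* and receive the fourth color. One root receives the fifth. Outside the core, $G_n$ is a rooted forest of height less than $r$.

By induction on $i$, comparing bits, FO can compare the values of two codes of level $i$. It can likewise test whether codes of levels $i$ and $i+1$ have the same value. So FO defines order and the bit predicate on the roots. It therefore defines addition and multiplication [15], and it counts definable sets of roots up to $\log_2n_r=n_{r-1}$ [7]. The children of a forest vertex have distinct values, so definable sets of children can be counted in the same way.

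Fix an assignment to the free variables. For a forest vertex $u$, consider the subgraph induced by the core and the subtree of $u$, with this assignment. Let $\tau(u)$ be its rank-$q$ MSO-type, with $u$ and all core vertices as constants.

By the Feferman–Vaught theorem for gluing along constants [17], $\tau(u)$ is determined by the atomic type of these constants and the numbers of children of each type. The numbers matter only up to a threshold. In the usual game argument, each quantifier multiplies the threshold by at most the number of types of the next lower rank and adds one. Hence both the number of types and the threshold are at most $n_e$, for a constant $e\ge1$ that does not depend on $r$. In the same way, the truth values of the formulas in $\Gamma$ are determined by the truncated numbers of roots of each type.

For large $n$, an input to one of these composition functions can be written with $n_e^2$ bits. Their complete tables then need at most $n_{e+2}$ bits. The tables depend on $n$ and $\Gamma$, but not on $r$, the assignment, or the choice of the marked root. Take $r=e+4$, and mark the root whose binary expansion lists the tables.

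FO now defines $\tau(u)$, as a number, by induction over the fixed number of levels. It guesses a root encoding the input for $u$, checks the atomic type and the truncated counts, and looks up the result in the table. A final lookup decides each formula in $\Gamma$. The graphs $G_n$ with $n$ large form the required class. □

## 8 Conclusion

For formulas with free set variables, the question of [8] has an answer that needs no closure condition. MSO and LFP collapse on a class of graphs exactly at bounded shrub-depth, and GSO collapses on a class of structures exactly at bounded tree depth. Auxiliary vertices can make any finite number of MSO-formulas first-order, but on a class of unbounded shrub-depth they cannot do so for all of them.

We leave two questions open. The first is the analogue of Theorem 1 for MSO and LFP over relations of higher arity, which would need a version of Theorem 12 for tuples. The second is whether Theorem 1 already holds for formulas with a single free set variable. Our proof uses more and more of them, because each application of Lemma 7 adds parameters.
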